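\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[Scattering rigidity for analytic magnetic systems]{A short proof of
scattering rigidity for analytic magnetic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact manifold with boundary carry a real-analytic metric and magnetic
field, with no trapped trajectories. Herreros and Vargo proved that, under two
conditions on conjugate points, the scattering relation determines this system
up to equivalence. We give a short, self-contained proof, based on local first
integrals of the flow. It needs only one of the two conditions, and an example
shows that this one cannot be dropped.
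\end{abstract}

\maketitle

\section{An introduction, with the results to be proved}

\subsection{The systems and their scattering data}
A \emph{magnetic system} $(M,\p M,g,\Omega)$ consists of a compact Riemannian
manifold $(M,g)$ with boundary, of dimension $n\geq2$, and a closed $2$-form
$\Omega$. Its \emph{magnetic geodesics} are the unit speed solutions of
\[
\nabla_{\dot\gamma}\dot\gamma=Y\dot\gamma,\qquad\text{where }
\langle Yv,w\rangle_g=\Omega(v,w).
\]
We write $\Phi^t$ for the resulting flow on the unit sphere bundle, $X$ for its
generator, and $\pi$ for the projection to the base. The magnetic exponential
map is given by $\exp^\mu_{\pi v}(tv)=\pi\Phi^tv$ for $|v|=1$ and $t\geq0$.

The system is \emph{analytic} if $g$ and $\Omega$ extend real-analytically to
an open analytic manifold $M'\supset M$ in which $\p M$ is an analytic
hypersurface. The normal Riemannian geodesics give analytic coordinates $(x,r)$
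on a collar $V=\p M\times(-\epsilon,\epsilon)$, where $r$ is the signed
distance to $\p M$, positive inside. We take $M'=M\cup V$ and regard $\Phi^t$
as a local flow on $SM'$. Vectors over $V$ have coordinates
$(x,r,\dot x,\dot r)$. Within $SM'$, the vectors based on the boundary and
those tangent to it form the sets
\[
\p SM=\{r=0\},\qquad S\p M=\{r=\dot r=0\}.
\]

\begin{definition}
The {\bf scattering relation} $\Sigma$ is the set of pairs
$(v,\Phi^tv)\in\p SM\times\p SM$, $t\geq0$, joined by an orbit segment lying
over $M$. The {\bf scattering data} are
$(\p M,\iota^*g,\iota^*\Omega,\Sigma)$, where $\iota$ is the inclusion of
$\p M$ and $\Sigma$ is written in the coordinates above.
\end{definition}

When two systems have the same scattering data, we use these coordinates to
identify their collars, with a common $\epsilon$. The identification is
analytic, because on $\p M$ it is an isometry of analytic metrics. The two
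systems then share $\p SM$ and $S\p M$.

\begin{definition}
Two systems with the same boundary are {\bf equivalent} if some diffeomorphism
$\phi:M_1\to M_2$ fixes $\p M$ pointwise and satisfies $\phi^*g_2=g_1$ and
$\phi^*\Omega_2=\Omega_1$.
\end{definition}

Whether the scattering data determine the equivalence class is a relative of
Michel's boundary rigidity problem \cite{Mi}, whose magnetic version was
studied in \cite{DPSU}. Stefanov and Uhlmann \cite{SU2} recovered the boundary
jet of a metric from the scattering data together with the travel times,
assuming a non-conjugacy condition along a geodesic tangent to the boundary.
Vargo \cite{V} deduced that these data determine a non-trapping analytic metric
satisfying that condition. Herreros and Vargo \cite{HV} added a magnetic field
and dispensed with the travel times, at the price of a second condition on
conjugate points. More recently, Guedes Bonthonneau, Guillarmou and
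J\'ez\'equel \cite{GGJ} allowed hyperbolic trapping for analytic metrics with
strictly convex boundary and no conjugate points. Yi and Zhang \cite{YZ} proved
Lorentzian analogues, which retain the condition of \cite{SU2}.

\begin{definition}
A system is {\bf non-trapping} if every magnetic geodesic through a point of
$M$ reaches $M'\setminus M$ both in the future and in the past.
\end{definition}

Let $\mathcal G$ be the set of magnetic geodesic segments in $M$ that meet
$\p M$ exactly at their endpoints. Points $z$ and $\exp^\mu_z(v)$ are
\emph{conjugate of order $k$} if the differential of $\exp_z^\mu$ at $v$ has a
$k$-dimensional kernel.

\begin{definition}
A segment in $\mathcal G$ satisfies {\bf condition B} if none of its points is
conjugate of order $n-1$ to its final point. A system satisfies
{\bf condition $\hat B$} if such segments are dense in $\mathcal G$.
\end{definition}

\begin{theorem}\label{main}
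Two non-trapping analytic magnetic systems that satisfy condition $\hat B$ and
have the same scattering data are equivalent.
\end{theorem}

This is the main theorem of \cite{HV} with one hypothesis removed, namely their
condition $\hat A$, the magnetic form of the condition of \cite{SU2}. We keep
their division of the proof into three steps. In each statement below,
$(M_i,\p M,g_i,\Omega_i)$, $i=1,2$, are non-trapping analytic systems with the
same scattering data.

\begin{theorem}\label{collar}
On the collar $V$ we have $g_1=g_2$ and $\Omega_1=\Omega_2$.
\end{theorem}

This is the longest step in \cite{HV}, and the one we change most. The proof
there constructs magnetic potentials and an action function, differentiates an
eikonal equation repeatedly, and needs a separate minimization argument for
short geodesics. We use instead the linear equation $Xu=0$, whose solutions are
unaffected by conjugate points. Comparing the first Taylor coefficients at
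which two metrics differ is a device from \cite{LSU}, and expressing the
difference of two flows through the difference of their generators goes back to
\cite{SU1}. Non-trapping is essential: Zhou \cite{Z} found analytic cylinders,
bounded by closed geodesics, with the same data and different boundary jets.

Call $v\in\p SM$ \emph{regular} if it points strictly inward and its magnetic
geodesic next meets $\p M$ transversally. Let $\sigma(v)$ be the velocity at
that meeting and $\ell_i(v)$ the time taken in $M_i$.

\begin{theorem}\label{times}
If both systems satisfy condition $\hat B$, then $\ell_1=\ell_2$ on the regular
vectors.
\end{theorem}

The proof is the Jacobi field comparison of \cite{HV}, reduced to one scalar
function. The last step completes the proof of Theorem \ref{main}.

\begin{theorem}\label{extension}
If $\ell_1=\ell_2$ on the regular vectors, then the systems are equivalent.
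\end{theorem}

The equivalence is the map defined by Vargo \cite{V}. He shows that it is well
defined by continuing squared distances along pairs of geodesics. We observe
that the usual conjugacy between the two flows is analytic, so that the
identity theorem suffices.

Besides basic facts about analytic functions and differential equations, we use
only the Weierstrass division theorem \cite[Chapter 6]{KP}, in the following
form. \emph{If $r(t,y)$ is analytic near the origin of $\R\times\R^d$ and
$r(t,0)$ vanishes to order exactly two at $t=0$, then every analytic germ $f$
at the origin can be written, with analytic germs $q,f_0,f_1$, as}
\begin{equation}\label{division}
f(t,y)=q(t,y)\,r(t,y)+f_0(y)+t f_1(y).
\end{equation}

\section{Theorem \ref{collar}: Determination of the system near the boundary}

\subsection{Regular vectors}\label{regular}
A strictly inward vector $v$ is regular exactly when $\Sigma$ relates it to
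just one vector besides itself, and that vector points strictly outward. So the
set $\mathcal R$ of regular vectors and the map $\sigma$ are the same for both
systems. By the implicit function theorem, $\mathcal R$ is open in $\p SM$, and
$\sigma,\ell_1,\ell_2$ are analytic on it.

The orbits through $S\p M$ fill a null set in $SM_i'$, since
$\dim S\p M=2n-3$ and $\dim SM_i'=2n-1$. Hence the vectors whose magnetic
geodesics are nowhere tangent to $\p M$ are dense in $SM_i'$. They are also
dense among the strictly inward vectors, where the flow crosses $\p SM$
transversally. In particular, every vector in $S\p M$ is a limit of regular
vectors.

\subsection{First integrals with equal boundary values}
An \emph{integral} of $X_i$ at $v$ is an analytic function $u$, defined near
$v$ in $SM_i'$, with $X_iu=0$. Call $v\in\p SM$ \emph{matched} if every
integral $u_1$ of $X_1$ at $v$ agrees, on a neighborhood of $v$ in $\p SM$,
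with some integral $u_2$ of $X_2$. Any $v$ transversal to $\p M$ is matched,
because $\p SM$ is a local cross-section to $X_2$ there. For tangent vectors we
distinguish long and short limiting segments, as in \cite{SU2,HV}.

\begin{lemma}\label{matched}
A dense set of vectors in $S\p M$ is matched.
\end{lemma}

\begin{proof}
Let $D\subset S\p M$ be the zero set of the analytic function $X_2^2r$. Since
$\dot r=X_2r$, this is the set where $X_2$ is tangent to $S\p M$. It contains
no component of $S\p M$, as the orbits in such a component would be trapped.
Thus $D$ is null in $S\p M$, and the $X_2$-orbits through $D$ fill a set of
zero $(2n-2)$-dimensional Hausdorff measure. On the other hand, the orbits
through a nonempty open subset of $S\p M\setminus D$ fill a set containing a
$(2n-2)$-dimensional submanifold. So the vectors of $S\p M$ whose $X_2$-orbits
avoid $D$ are dense.

Follow such an orbit until it leaves $M_2$. Its contacts with $\p M$ have order
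at most two, so it meets $\p SM$ in finitely many vectors. We show that each of
them is matched, starting with the last and working backward. Let $v$ be one of
them, with all later ones matched. We may assume $v\in S\p M\setminus D$. Let
$u_1$ be an integral of $X_1$ at $v$.

Choose regular vectors $v_m\to v$. The magnetic geodesic from $v$ leaves $M_i$
in finite time, so the times $\ell_i(v_m)$ are bounded. Passing to a
subsequence, assume $\ell_i(v_m)\to T_i$. Then
\[
\sigma(v_m)\to w=\Phi_1^{T_1}v=\Phi_2^{T_2}v\in\p SM,
\]
and the limiting segments lie in $M_1$ and $M_2$. Neither manifold contains a
closed orbit, so $T_i=0$ if and only if $w=v$. Below, $v'$ ranges over a small
neighborhood in $\mathcal R$ of one $v_m$, with $m$ large.

{\bf Case I}: $T_1,T_2>0$. Then $w$ comes after $v$, so it is matched. The
integral $\tilde u_1=u_1\circ\Phi_1^{-T_1}$ at $w$ therefore agrees on $\p SM$
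with an integral $\tilde u_2$ of $X_2$. Put
$u_2=\tilde u_2\circ\Phi_2^{T_2}$. The vectors $\Phi_i^{T_i}v'$ and
$\sigma(v')$ are joined by a short $X_i$-orbit segment near $w$, so
\[
u_1(v')=\tilde u_1(\sigma(v'))=\tilde u_2(\sigma(v'))=u_2(v').
\]
The vectors $v'$ fill an open set. By analyticity, $u_1=u_2$ near $v$ in
$\p SM$.

{\bf Case II}: $T_1=T_2=0$. Take analytic coordinates $(t,y)$ on $SM_2'$,
centered at $v$, in which $X_2=\p_t$. Since $v\notin D$, the function $r(t,0)$
vanishes to order exactly two. Applying \eqref{division} to any analytic
extension of $u_1|_{\p SM}$ gives
\[
u_1=f_0(y)+tf_1(y)\quad\text{on }\p SM\text{ near }v.
\]
Now $v'$ and $\sigma(v')$ are joined by a short orbit segment in each system.
The first segment shows that $u_1$ takes the same value at both vectors. The
second shows that they have the same $y$ and different $t$. Hence
$f_1(y(v'))=0$. The points $y(v')$ fill an open set, because $X_2$ is
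transversal to $\p SM$ at $v_m$. So $f_1\equiv0$, and we take $u_2=f_0(y)$.
\end{proof}

\subsection{Proof of Theorem \ref{collar}}
On $V$ write
\[
g=dr^2+h,\qquad \Omega=\omega+dr\wedge\beta,
\]
where $h,\omega,\beta$ are tensors on $\p M$ depending on $r$. Since $\Omega$
is closed, $\p_r\omega=d_x\beta$.

To place $X_1$ and $X_2$ on one manifold, let magnetic geodesics be traversed
at any constant speed $s=|\dot\gamma|_g>0$, so that
$\nabla_{\dot\gamma}\dot\gamma=sY\dot\gamma$. Each $X_i$ becomes an analytic
vector field on $TV\setminus0$. Integrals remain integrals when extended to be
homogeneous of degree zero. The equations of motion are
\begin{equation}\label{motion}
\begin{aligned}
\ddot r&=\tfrac12\,\p_rh(\dot x,\dot x)-s\beta(\dot x),\\
\ddot x&=\dot r\,h^{-1}\bigl(s\beta-\p_rh(\dot x,\cdot)\bigr)
 +s\,h^{-1}\omega(\dot x,\cdot)-\Gamma(\dot x,\dot x),
\end{aligned}
\end{equation}
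where $\Gamma$ denotes the Christoffel symbols of $h$ at fixed $r$.

We prove by induction on $k\geq1$ that
\begin{equation}\label{induction}
h_1-h_2=r^kQ,\qquad \beta_1-\beta_2=r^{k-1}L
\end{equation}
for some analytic tensors $Q$ and $L$. The case $k=1$ holds because
$\iota^*g_1=\iota^*g_2$. Assume \eqref{induction} for some $k$. From
$\iota^*\Omega_1=\iota^*\Omega_2$ and $\p_r\omega=d_x\beta$ we get
$\omega_1-\omega_2=O(r^k)$. Modulo $r^k$, then, the only coefficients in
\eqref{motion} that differ between the systems are $\p_rh$ and $\beta$. These
enter $\ddot x$ only with the factor $\dot r$. Therefore
$X_1-X_2=r^{k-1}Z$, where $Z$ is an analytic vector field with
\begin{equation}\label{Z}
Z(v)=\Bigl(\tfrac k2\,Q(v,v)-L(v)\Bigr)\p_{\dot r}
\qquad\text{for }v\in S\p M.
\end{equation}

Let $v\in S\p M$ be matched. At $v$ the vector $\p_{\dot r}$ is tangent to the
fiber of $SM_1'$, while $X_1$ is not. So one of the flow-box coordinates for
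$X_1$ is an integral $u_1$ with $\p_{\dot r}u_1(v)\neq0$. Choose an integral
$u_2$ of $X_2$ with the same boundary values. The difference $u=u_2-u_1$
vanishes on $r=0$ and satisfies
\[
X_2u=(X_1-X_2)u_1=r^{k-1}Zu_1.
\]
If $u=r^jq$ with $q$ analytic and $1\leq j\leq k$, this equation becomes
\begin{equation}\label{transport}
j\,\dot r\,q+r\,X_2q=r^{k-j}Zu_1.
\end{equation}
When $j<k$, it shows that $\dot rq$, and hence $q$, vanishes on $r=0$, so that
$j$ can be increased by one. We may therefore take $j=k$. The left side of
\eqref{transport} vanishes at $v$, where $r=\dot r=0$. Thus $Zu_1(v)=0$, and
\eqref{Z} gives
\[
\tfrac k2\,Q(v,v)=L(v).
\]
By Lemma \ref{matched} and continuity, this holds for every $v\in S\p M$. The
left side is even in $v$ and the right side is odd, so $Q$ and $L$ both vanish
on $r=0$. This gives \eqref{induction} for $k+1$.

We conclude that $g_1-g_2$ and $\Omega_1-\Omega_2$ vanish to infinite order on
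$\p M$. Being analytic, they vanish on $V$. \qed

\section{Theorem \ref{times}: Determination of the travel times}

\subsection{Proof of Theorem \ref{times}}
Suppose the conclusion fails. By symmetry we may assume that $\ell_1<\ell_2$ on
a nonempty open set $U\subset\mathcal R$. Fix $v\in U$, and put
$T_i=\ell_i(v)$ and $\gamma_i(t)=\pi\Phi_i^tv$. For $\xi\in T_v(\p SM)$ let
\[
J_i(t)=d(\pi\circ\Phi_i^t)\xi,\qquad
N_i(t)=|J_i(t)|^2-\langle J_i(t),\dot\gamma_i(t)\rangle^2.
\]
Thus $N_i$ is the squared length of the part of $J_i$ normal to $\gamma_i$. It
is analytic on $[0,T_i]$. By Theorem \ref{collar}, $N_1=N_2$ for small $t$, and
hence on $[0,T_1]$. Differentiating $\pi\Phi_i^{\ell_i(v)}v=\pi\sigma(v)$ in
$v$ shows that $J_i(T_i)$ and $d(\pi\circ\sigma)\xi$ differ by a multiple of
$\dot\gamma_i(T_i)=\sigma(v)$. So $N_1(T_1)=N_2(T_2)$, and therefore
\begin{equation}\label{focus}
N_2(T_1)=N_2(T_2)\quad\text{for every }\xi.
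\end{equation}

Take any variation of $\gamma_2$ by magnetic geodesics through the point
$z=\gamma_2(T_1)$. Parametrize them from their points of entry into $M_2$, and
let $\xi$ be the variation of the entry vector. As all these curves pass
through $z$, the vector $J_2(T_1)$ is tangent to $\gamma_2$. By \eqref{focus},
so is $J_2(T_2)$. Hence the differential of $\exp^\mu_z$ at
$(T_2-T_1)\dot\gamma_2(T_1)$ has image $\R\dot\gamma_2(T_2)$. That is, $z$ is
conjugate of order $n-1$ to the final point of $\gamma_2$.

Condition B thus fails for every segment in $M_2$ with initial vector in $U$.
These segments form a nonempty open subset of $\mathcal G_2$, contrary to
condition $\hat B$. \qed

\subsection{Why condition $\hat B$ is retained}
The following example is not used elsewhere. It shows that Theorem \ref{main}
is false without condition $\hat B$. The examples given in \cite{HV} to explain
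this condition have trapped geodesics or singular points. Ours comes from the
classical drift of a charge in crossed electric and magnetic fields.

On the half-plane $\{z=x+iy:y>0\}$ take $g=2y\,|dz|^2$ and
$\Omega=dy\wedge dx$. By the Maupertuis principle, the magnetic geodesics are
reparametrizations of the solutions of $\ddot z=i-i\dot z$ with
$|\dot z|^2=2y$. These are
\[
z(t)=a+t+ce^{-it},\qquad \operatorname{Im}a=\tfrac12(1+|c|^2),
\]
and they satisfy $z(t+2\pi)=z(t)+2\pi$. Let $\Delta$ be the open Euclidean unit
disc centered at $4i$. A trajectory meeting $\overline\Delta$ has
$|c|=|\dot z-1|\geq\sqrt6-1>1$, and along it $y\geq\frac12(|c|-1)^2$. So the
arcs $z([0,2\pi])$ with $z(0)\in\overline\Delta$ all lie in the interior of one
closed disc $W$ in the half-plane. Put
\[
M_1=W\setminus\Delta,\qquad M_2=W\setminus(\Delta+2\pi).
\]
Identify the outer boundaries by the identity and the inner ones by the
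translation, which preserves $g$ and $\Omega$.

Both systems are analytic. They are non-trapping, since in each time direction
a trajectory either drifts to infinity or tends to $y=0$. A trajectory meets
$\p\Delta$ at time $t$ exactly when it meets $\p\Delta+2\pi$ at time $t+2\pi$.
The velocities then agree, and it does not meet $\p W$ in between. So it passes
through the same boundary vectors in the same order in both systems, and the
scattering data coincide. But an isometry $M_1\to M_2$ fixing $\p W$ pointwise
is the identity near $\p W$, and hence everywhere. It cannot translate
$\p\Delta$, so the systems are not equivalent.

\section{Theorem \ref{extension}: Building the equivalence}

By Theorem \ref{collar}, the two systems agree on $V$, and in particular on
their common exterior $E=\p M\times(-\epsilon,0)$.

\begin{lemma}\label{exterior}
If $a$ and $\Phi_1^ta$ both lie in $SE$, then $\Phi_2^ta$ is defined and equals
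$\Phi_1^ta$.
\end{lemma}

\begin{proof}
Exchanging the two vectors if necessary, assume $t\geq0$. Suppose first that
the magnetic geodesic from $a$ in $M_1'$ is nowhere tangent to $\p M$. Up to
time $t$ it consists of finitely many arcs in $E$ and segments in $M_1$ with
regular initial vectors. The flows agree along the arcs. Across each segment
they reach the same vector in the same time. This proves the claim for such
$a$.

By Section \ref{regular}, a general $a$ is a limit of such vectors $a_m$, and
$\Phi_1^ta_m\in SE$ for large $m$. For $0\leq\tau\leq t$, the vector
$\Phi_2^\tau a_m$ either lies over $M_2$ or equals $\Phi_1^\tau a_m\in SE$. So
these orbit segments stay in a fixed compact subset of $SM_2'$, and we may pass
to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
By non-trapping, every vector in $SM_1'$ has the form $\Phi_1^ta$ with
$a\in SE$. Define
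\[
\Psi:SM_1'\to SM_2',\qquad \Psi(\Phi_1^ta)=\Phi_2^ta.
\]
The right side exists by Lemma \ref{exterior}, because the $X_1$-orbit of $a$
lies in $SE$ at time $t$ or at some time beyond it. It does not depend on the
representation. Indeed, if $\Phi_1^ta=\Phi_1^\tau b$ with $b\in SE$, the lemma
gives $b=\Phi_2^{t-\tau}a$, so that $\Phi_2^\tau b=\Phi_2^ta$. Since $SE$ is
open, $\Psi$ is locally of the form $\Phi_2^t\circ\Phi_1^{-t}$ with $t$ fixed.
Hence $\Psi$ is analytic. Exchanging the systems gives an analytic inverse.

On $SE$ the map $\Psi$ is the identity, so the derivative of $\pi\circ\Psi$
along the fibers of $SM_1'$ vanishes there. This derivative is analytic, and
$SE$ meets every component of $SM_1'$. It therefore vanishes everywhere. The
fibers are connected, so $\pi\circ\Psi=\phi\circ\pi$ for an analytic map
$\phi:M_1'\to M_2'$. The same argument applied to $\Psi^{-1}$ gives an analytic
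inverse of $\phi$.

Finally, $\phi$ is the identity on $E$. Thus it fixes $\p M$ pointwise and
carries $M_1$ onto $M_2$. The analytic tensors $\phi^*g_2-g_1$ and
$\phi^*\Omega_2-\Omega_1$ vanish on $E$, and hence on all of $M_1'$.
\end{proof}

\end{document}
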